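\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\h}{\mathbf H_1}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cl}{\mathbf{Cl}}
\newcommand{\inte}{\mathbf{Int}}
\newcommand{\Span}{\mathrm{Span}}

\title{Graded large deviations for nilpotent diffusions\\ by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the graded large deviation estimates of Ben Arous and
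Wang for nilpotent diffusions in short time. It rests on Girsanov's theorem and
one second moment bound, and uses no result of large deviation theory. The
original statement omits a drift term, without which it fails even for the
Kolmogorov diffusion. We prove it with this term restored, for all grades and
all Borel sets of paths.
\end{abstract}

\section{Introduction}

The classical theory of Varadhan (\cite{Var}), Freidlin--Wentzell (\cite{FW})
and Azencott (\cite{Az}) measures the rare events of a diffusion, run for a time
$\ep^2$, on the exponential scale $\ep^{-2}$. Ben Arous and Wang (\cite{BW})
found that a degenerate diffusion can have a whole hierarchy of further scales.
The purpose of this paper is to give a direct proof of their main theorem.

Let $X_0,\dots,X_m$ be complete smooth vector fields on a manifold $M$, with
$X_1,\dots,X_m$ not all zero. We assume throughout that they generate a Lie
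algebra $\fL$ which is nilpotent, of step $r$. Given a Brownian motion $w$ in
$\R^m$, let $x$ solve
\begin{equation}\label{sde}
dx(t)=\sum_{i=1}^mX_i(x(t))\circ dw^i_t+X_0(x(t))\,dt,\qquad x(0)=x_0 .
\end{equation}
We view $x^\ep(t)=x(\ep^2t)$ as a random element of $E=C([0,1],M)$.

\begin{definition}[\cite{BW}]
A Borel set $A\subset E$ has grade $\alpha$ if both the lower and the upper
limit of $\ep^{2\alpha}\log\p(x^\ep\in A)$, as $\ep\to0$, lie in $(-\infty,0)$.
\end{definition}

The brackets of the $X_i$ determine rational numbers
$1=\alpha_1<\dots<\alpha_\ell$. The main theorem of \cite{BW} (Theorem 3.4
there) bounds these two limits, for $\alpha=\alpha_k$ and any Borel set $A$, by
two control problems. To set them up one writes
\[
x^\ep(t)=\exp_{x_0}\big(\hat y^\ep_t+\ep^2tX_0\big),
\]
where $\hat y^\ep$ takes its values in the ideal $\fI$ of $\fL$ generated by
$X_1,\dots,X_m$. One then pulls $A$ back to a set of paths in $\fI$ and dilates
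it. In \cite{BW} the term $\ep^2tX_0$ is discarded in the pull-back. This
changes the answer.

\begin{example}\label{ex-kol}
For the Kolmogorov diffusion $x(t)=(w_t,\int_0^tw_sds)$, take
$A=\{\phi:\phi^2(1)>1\}$. The second coordinate of $x^\ep(1)$ is centered
Gaussian with variance $\ep^6/3$, so $\ep^6\log\p(x^\ep\in A)\to-3/2$. The
control problems give $-3/2$ if the drift term is kept, and $-6$ if it is
discarded (Section \ref{sec-kol}).
\end{example}

So the theorem cannot be proved exactly as printed. Our main result, Theorem
\ref{main}, is that theorem with the drift term restored. The hypotheses,
grades, dilations and rate functions are unchanged, and $A$ is still any Borel
set. When $X_0\in\fI$ we obtain the printed statement itself. Whenever
$X_0\notin\fI$, the printed statement is false on the simply connected group of
$\fL$ (Section \ref{sec-group}).

We also treat the two consequences stated in \cite[Theorems 1.4 and 1.5]{BW}.

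\begin{theorem}\label{exist}
\begin{itemize}
\item[(1)] If $\exp_{x_0}:\fL\to M$ is injective, then for each $k$ there is a
Borel set $S_k\subset M$ such that $\{\phi:\phi(1)\in S_k\}$ has grade
$\alpha_k$.
\item[(2)] If $x$ is not deterministic, then each $\alpha_k$, and indeed each
$\alpha>0$, is the grade of some Borel subset of $E$.
\end{itemize}
\end{theorem}

These two hypotheses are absent from \cite{BW}. The second is clearly necessary,
and the first cannot simply be dropped (Section \ref{sec-elliptic}).

Let us compare the two proofs of the main theorem. The argument of \cite{BW}
starts from Azencott's Large Deviation Principle for the diffusion formed by the
iterated integrals of $w$. It passes to a dilated process by contraction and
exponentially good approximation. A further limiting argument on infima then
deals with the fact that the dilated sets vary with $\ep$. We replace this
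chain, Azencott's theorem included, by one observation (Lemma \ref{point}):
\emph{an event of probability at least $e^{-a/\sigma^2}$ contains a sample point
at which the iterated integrals of $\sigma w$ are close to those of a control of
energy at most $a+o(1)$.} A limit point of these controls is admissible in the
control problem, and this is the upper bound. It makes no difference that the
sets vary. The lower bound is the usual Cameron--Martin shift. No exponential
tail estimate is needed.

The flags, the dilations, the scaling and the use of the stochastic Taylor
formula are taken from \cite{BW}. The drift in Lemma \ref{point} is F\"ollmer's
(\cite{Fo}, see also Lehec \cite{Leh}), and we recall its short construction.
Proving large deviation bounds through such drifts is the idea of the weak
convergence method of Bou\'e--Dupuis (\cite{BoD}) and Budhiraja--Dupuis
(\cite{BuD}). In particular, the two parts of Lemma \ref{stab} correspond to the
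two conditions in the criterion of Matoussi--Sabbagh--Zhang (\cite{MSZ}). We
apply the drift to the event itself, which avoids the variational formula and
the Laplace principle of that method. For large deviations of multiple Wiener
integrals on fixed sets, see Mayer-Wolf--Nualart--P\'erez-Abreu (\cite{MNP}),
Ledoux (\cite{Led}), and Pannier (\cite{Pan}), who uses weak convergence.

Section \ref{sec-Y} contains the probabilistic argument. Section
\ref{sec-general} deduces the main theorem by scaling, and then proves Theorem
\ref{exist}. The examples are in Section \ref{sec-example}.

\section{Estimates for the universal nilpotent diffusion}\label{sec-Y}

Let $\h$ be the Cameron--Martin space of paths $h:[0,1]\to\R^m$ with $h_0=0$ and
$\|h\|^2=\int_0^1|\dot h_t|^2dt<\infty$. For a continuous semimartingale $\xi$
in $\R^m$, and in particular for $\xi\in\h$, put $\xi^0_t=t$. The iterated
integrals of $\xi$, indexed by words $J$ in the letters $0,\dots,m$, are
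\[
Y^\emptyset_t(\xi)=1,\qquad Y^{Ji}_t(\xi)=\int_0^tY^J_s(\xi)\circ d\xi^i_s .
\]
Write $Y(\xi)=(Y^J(\xi))_{1\le|J|\le r}\in C([0,1],\R^D)$, where $|J|$ is the
length of $J$. The process $Y(w)$ is the universal nilpotent diffusion of
\cite{BW}. If $R\ge1$ and $\|h\|\le R$, each of $h^0,\dots,h^m$ has total
variation at most $R$, so that
\begin{equation}\label{bound}
\|Y^J(h)\|_\infty\le R^{|J|}.
\end{equation}

\begin{lemma}\label{stab}
\begin{itemize}
\item[(1)] If $h_n\to h$ weakly in $\h$, then $Y(h_n)\to Y(h)$ uniformly.
\item[(2)] Let $b$ be a Brownian motion on a filtered space with probability
$\Q$, and let $h$ be an adapted process with paths in $\h$. For $R>0$ and
$0<\sigma\le1$,
\[
\Q\Big(\|h\|\le R,\ \|Y(\sigma b+h)-Y(h)\|_\infty>\sqrt\sigma\Big)\le K\sigma,
\]
where $K$ depends only on $R$, $m$ and $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts go by induction on the length of the word.

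(1) The sequence $h_n$ is bounded in $\h$, and
\[
Y^{Ji}(h_n)-Y^{Ji}(h)=\int_0^\cdot\big(Y^J(h_n)-Y^J(h)\big)dh^i_n
+\int_0^\cdot Y^J(h)\,d(h^i_n-h^i).
\]
The first term tends to $0$ uniformly by the induction hypothesis. The second
tends to $0$ pointwise by weak convergence. It is bounded in $\frac12$-H\"older
norm by Cauchy--Schwarz, so it too tends to $0$ uniformly.

(2) We may assume $R\ge1$. Stopping $h$ when $\int_0^t|\dot h|^2$ first exceeds
$R^2$ changes nothing on $\{\|h\|\le R\}$, so we may also assume $\|h\|\le R$
everywhere. Put $\xi=\sigma b+h$ and $\Delta^J=Y^J(\xi)-Y^J(h)$. In It\^o form,
\[
\Delta^{Ji}=\int_0^\cdot\Delta^Jdh^i+\sigma\int_0^\cdot Y^J(\xi)\,db^i
+\frac{\sigma^2}2\int_0^\cdot Y^{J'}(\xi)\,dt .
\]
Here the second term is present only if $i\ne0$, and the third only if $i\neq0$
and $J=J'i$. For the norm $N(Z)=(\E_\Q\|Z\|_\infty^2)^{1/2}$, Doob's inequality
gives
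\[
N(\Delta^{Ji})\le R\,N(\Delta^J)+2\sigma N(Y^J(\xi))
+\tfrac12\sigma^2N(Y^{J'}(\xi)).
\]
By \eqref{bound}, $N(Y^J(\xi))\le R^{|J|}+N(\Delta^J)$. Starting from
$\Delta^\emptyset=0$, we get $N(\Delta^J)\le C(R,|J|)\,\sigma$ for every $J$.
Chebyshev's inequality finishes the proof.
\end{proof}

In the rest of this section we work with the completed filtration of
$(w_t)_{t\le1}$, and events are measurable with respect to this path.

\begin{lemma}\label{point}
Let $R>0$ and $0<a<R^2/2$, and let $\sigma>0$ be small enough, depending on
$a,R,m,r$. For every event $G$ with $\p(G)\ge e^{-a/\sigma^2}$, there are
$\omega\in G$ and $h\in\h$ such that
\[
\|h\|\le R\qquad\mbox{and}\qquad\|Y(\sigma w)(\omega)-Y(h)\|_\infty\le\sqrt\sigma .
\]
\end{lemma}

\begin{proof}
Let $\Q=(1-\sigma)\,\p(\,\cdot\,|G)+\sigma\,\p$. Its density martingale $Z_t$
with respect to $\p$ satisfies $\sigma\le Z_t\le e^{a/\sigma^2}$. In particular
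$\Q$ and $\p$ are equivalent, and have the same stochastic integrals. By It\^o's
representation theorem and these two bounds, $dZ_t=Z_tu_t\cdot dw_t$ for a
predictable $u$ with $\E_\Q\int_0^1|u_t|^2dt<\infty$. By Girsanov's theorem,
$b=w-\int_0^\cdot u_tdt$ is a $\Q$-Brownian motion, and by It\^o's formula
\[
\log Z_1=\int_0^1u_t\cdot db_t+\frac12\int_0^1|u_t|^2dt .
\]
Hence the process $h=\sigma\int_0^\cdot u_tdt$ satisfies
\[
\sigma w=\sigma b+h,\qquad\tfrac12\E_\Q\|h\|^2=\sigma^2\,\E_\Q\log Z_1\le a .
\]
Now $\Q(G^c)\le\sigma$, Markov's inequality gives $\Q(\|h\|>R)\le2a/R^2$, and
the event in Lemma \ref{stab}(2) has probability at most $K\sigma$. For small
$\sigma$ these three bounds add up to less than $1$. Take $\omega$ outside the
three events, and the control $h(\omega)$.
\end{proof}

\begin{definition}\label{limits}
For a family $(C_\eta)_{\eta>0}$ of subsets of a normed space, put
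\[
\cl(C_\eta)=\bigcap_{\delta>0}\overline{\bigcup_{\eta\le\delta}C_\eta},\qquad
\inte(C_\eta)=\bigcup_{\delta>0}\Big(\bigcap_{\eta<\delta}C_\eta\Big)^{\circ}.
\]
\end{definition}

Thus $\cl(C_\eta)$ consists of the limits of sequences $\varphi_n\in C_{\eta_n}$
with $\eta_n\to0$. A point is in $\inte(C_\eta)$ if one of its neighborhoods is
contained in $C_\eta$ for all small $\eta$. When the $C_\eta$ are the dilates of
one set, these are its closed and open graded dilations in the sense of
\cite{BW}.

\begin{theorem}\label{univ}
Let $L_\ep$ and $L$ be bounded linear maps from $C([0,1],\R^D)$ to a normed
space, with $L_\ep\to L$ in operator norm, and let $(C_\eta)_{\eta>0}$ be Borel
subsets of that space. Let $\alpha>0$, $\sigma=\ep^\alpha$ and
$G_\ep=\{L_\ep Y(\sigma w)\in C_\ep\}$. Then
\begin{align}
\liminf_{\ep\to0}\sigma^2\log\p(G_\ep)
&\ge-\inf\Big(\tfrac12\|h\|^2,\ LY(h)\in\inte(C_\eta)\Big),\label{univ-low}\\
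\limsup_{\ep\to0}\sigma^2\log\p(G_\ep)
&\le-\inf\Big(\tfrac12\|h\|^2,\ LY(h)\in\cl(C_\eta)\Big).\label{univ-up}
\end{align}
\end{theorem}

\begin{proof}
(1) \emph{Upper bound.} Call the left side of \eqref{univ-up} $-a_0$. We may
assume $a_0<\infty$. Choose $a$ and $R>0$ with $a_0<a<R^2/2$. Along a sequence
$\ep_n\to0$ we have $\p(G_{\ep_n})\ge e^{-a/\sigma_n^2}$, and Lemma \ref{point}
provides points $\omega_n\in G_{\ep_n}$ and controls $h_n$. Along a subsequence,
$h_n$ converges weakly to some $h$ with $\|h\|\le R$. Then
$Y(\sigma_nw)(\omega_n)\to Y(h)$ by Lemma \ref{stab}(1). So $LY(h)$ is the limit
of the points $L_{\ep_n}Y(\sigma_nw)(\omega_n)\in C_{\ep_n}$, and lies in
$\cl(C_\eta)$. The infimum in \eqref{univ-up} is therefore at most $R^2/2$,
which is as close to $a_0$ as we wish.

(2) \emph{Lower bound.} Let $LY(h)\in\inte(C_\eta)$. For small $\ep$, the event
$G_\ep$ contains $\{\|Y(\sigma w)-Y(h)\|_\infty\le\sqrt\sigma\}$. Let $\Q$ be
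the Cameron--Martin shift of $\p$ under which $b=w-h/\sigma$ is a Brownian
motion, so that
\[
\frac{d\p}{d\Q}=\exp\Big(-\frac1\sigma\int_0^1\dot h_t\cdot db_t
-\frac{\|h\|^2}{2\sigma^2}\Big).
\]
The stochastic integral is nonpositive with $\Q$-probability at least $\frac12$,
and $\Q(G_\ep)\ge1-K\sigma$ by Lemma \ref{stab}(2). Hence
$\p(G_\ep)\ge(\frac12-K\sigma)\,e^{-\|h\|^2/(2\sigma^2)}$, which gives
\eqref{univ-low}.
\end{proof}

\section{The general nilpotent diffusion}\label{sec-general}

For $J=(j_1,\dots,j_q)$, let
$X^J=[X_{j_1},[\dots,[X_{j_{q-1}},X_{j_q}]\dots]]$. Let $n(J)$ and $p(J)$ count
the nonzero and the zero letters of $J$, and put $\|J\|=n(J)+2p(J)$. Then
$\fI=\Span\{X^J:n(J)\ge1\}$ and $\fL=\fI+\R X_0$.

We use the stochastic Taylor formula (Yamato \cite{Ya}, Ben Arous \cite{BA},
Castell \cite{Ca}) in the following form. Every $u\in\fL$ is a complete vector
field, and the time one flow defines a smooth map $u\mapsto\exp_{x_0}(u)$.
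Almost surely, for all $t$,
\begin{equation}\label{taylor}
x(t)=\exp_{x_0}(y_t),\qquad y_t=\sum_{1\le|J|\le r}c^J(Y_t(w))\,X^J .
\end{equation}
Here $c=(c^J):\R^D\to\R^D$ is the linear map
\[
c^J(v)=\sum_{\pi}\frac{(-1)^{e(\pi)}}{|J|^2\binom{|J|-1}{e(\pi)}}\,
v^{J\circ\pi^{-1}},
\]
where $\pi$ runs over the permutations of $\{1,\dots,|J|\}$ and $e(\pi)$ is the
number of descents of $\pi$. For the main theorem, it only matters that $c^J$ is
linear and involves only rearrangements of $J$. The word $(0)$ contributes
$tX_0$ to $y_t$, and the remainder $\hat y_t=y_t-tX_0$ lies in $\fI$. We write
$y^\ep_t=y_{\ep^2t}$ and $\hat y^\ep_t=\hat y_{\ep^2t}$.

We next recall from \cite{BW} the objects which enter the statement.

\subsubsection*{The grades}
Let $W(\alpha)=\Span\{X^J:\|J\|\le\alpha\,n(J)\}$. This space increases with
$\alpha$, and jumps at finitely many rational values
$1=\alpha_1<\dots<\alpha_\ell$. We have $W(\alpha_\ell)=\fI$.

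\subsubsection*{Blocks, dilations and rate function at grade $\alpha_k$}
Fix $k$, and put
\[
\gamma(J)=\alpha_k\,n(J)-\|J\|,\qquad
V(s)=\Span\{X^J:\gamma(J)\ge s\}\quad(s\ge0).
\]
As $s$ decreases to $0$, the space $V(s)$ grows from $\{0\}$ to $W(\alpha_k)$,
with jumps at $\gamma_1>\dots>\gamma_d=0$. Choose any decomposition
$\fI=U_1\oplus\dots\oplus U_{d+1}$ such that
$U_1\oplus\dots\oplus U_j=V(\gamma_j)$ for $j\le d$. With $\Pi_j$ the associated
projections, define the dilations $T^k_\eta$ of $\fI$ and the map
$\Phi^k:\R^D\to\fI$ by
\[
T^k_\eta=\sum_{j=1}^d\eta^{\gamma_j}\Pi_j+\Pi_{d+1},\qquad
\Phi^k(v)=\sum_{j=1}^d\ \sum_{\gamma(J)=\gamma_j}v^J\,\Pi_jX^J .
\]
If $X_0\notin\fI$, extend $T^k_\eta$ to $\fL$ by $T^k_\eta X_0=X_0$. All these
maps act on paths pointwise. The rate function is
\[
I^k(\varphi)=\inf\Big(\tfrac12\|h\|^2,\ \Phi^k(c(Y(h)))=\varphi\Big).
\]

\begin{theorem}\label{main}
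Let $1\le k\le\ell$ and let $A\subset E$ be a Borel set. Define sets $B_\eta$ in
either of the following two ways:
\begin{itemize}
\item[(a)] $B_\eta=\{u:\ (\exp_{x_0}(u_t+\eta^2tX_0))_{t\le1}\in A\}$, in the
space $C([0,1],\fI)$;
\item[(b)] $B_\eta=\exp_{x_0}^{-1}(A)$ for all $\eta$, in the space
$C([0,1],\fL)$.
\end{itemize}
Then, with $\inte$ and $\cl$ taken in the corresponding space,
\begin{align}
\liminf_{\ep\to0}\ep^{2\alpha_k}\log\p(x^\ep\in A)
&\ge-\inf\big(I^k(\varphi),\ \varphi\in\inte(T^k_\eta B_\eta)\big),
\label{main-low}\\
\limsup_{\ep\to0}\ep^{2\alpha_k}\log\p(x^\ep\in A)
&\le-\inf\big(I^k(\varphi),\ \varphi\in\cl(T^k_\eta B_\eta)\big).
\label{main-up}
\end{align}
\end{theorem}

\begin{proof}
Let $\sigma=\ep^{\alpha_k}$, and consider the Brownian motion
$w^\ep_t=\ep^{-1}w_{\ep^2t}$. By scaling,
\[
Y^J_{\ep^2t}(w)=\ep^{\|J\|}Y^J_t(w^\ep)=\ep^{-\gamma(J)}Y^J_t(\sigma w^\ep).
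\]
Rearranging $J$ does not change $\gamma(J)$, so \eqref{taylor} becomes
\begin{equation}\label{scaled}
y^\ep=\sum_J\ep^{-\gamma(J)}c^J(Y(\sigma w^\ep))\,X^J .
\end{equation}
Therefore $T^k_\ep y^\ep=L_\ep Y(\sigma w^\ep)$ and
$T^k_\ep\hat y^\ep=\hat L_\ep Y(\sigma w^\ep)$, where
\[
L_\ep v=\sum_Jc^J(v)\ \ep^{-\gamma(J)}T^k_\ep X^J
\]
and $\hat L_\ep$ is the same sum without the word $(0)$.

We claim that $L_\ep$ and $\hat L_\ep$ both converge to $\Phi^k\circ c$. If
$\gamma(J)<0$, as is the case for $J=(0)$, then
$\ep^{-\gamma(J)}T^k_\ep X^J\to0$ because $T^k_\ep$ stays bounded. If
$\gamma(J)\ge0$, then $X^J\in V(\gamma(J))$, so that
\[
\ep^{-\gamma(J)}T^k_\ep X^J
=\sum_{j\le d,\ \gamma_j\ge\gamma(J)}\ep^{\gamma_j-\gamma(J)}\,\Pi_jX^J .
\]
Only the term with $\gamma_j=\gamma(J)$, if there is one, survives in the limit.
This proves the claim.

Since $T^k_\ep$ is invertible, the event $\{x^\ep\in A\}$ is
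$\{\hat L_\ep Y(\sigma w^\ep)\in T^k_\ep B_\ep\}$ in case (a), and
$\{L_\ep Y(\sigma w^\ep)\in T^k_\ep B_\ep\}$ in case (b). As $w^\ep$ has the law
of $w$, Theorem \ref{univ} with $C_\eta=T^k_\eta B_\eta$ gives both bounds.
\end{proof}

\begin{remark}\label{compare}
Apart from a misprinted sign in $I^k$, Theorem 3.4 of \cite{BW} is case (a) with
$B_\eta$ replaced by
\[
B_0=\exp_{x_0}^{-1}(A)\cap C([0,1],\fI).
\]
It is thus contained in (a) for the sets $A$ with $B_\eta=B_0$. If $X_0\in\fI$,
it is identical to (b) for all $A$. (This case is special: by nilpotence,
$X_1,\dots,X_m$ then generate $\fL$, and $\ell=1$.) In general, the choice
$C_\eta=T^k_\eta B_0$ in our proof gives the printed bounds for the event
$\{\exp_{x_0}(\hat y^\ep)\in A\}$. In \cite{BW} they are transferred to
$\{x^\ep\in A\}$ on the ground that $y^\ep$ and $\hat y^\ep$ are close. This is
the step that fails, since two close processes can give very different
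probabilities to the same Borel set.
\end{remark}

\begin{remark}
Taking $C_\eta$ independent of $\eta$ shows that $T^k_\ep\hat y^\ep$ satisfies a
Large Deviation Principle at rate $\ep^{-2\alpha_k}$ with rate function $I^k$,
which is \cite[Theorem 3.2]{BW}. The level sets of $I^k$ are compact by Lemma
\ref{stab}(1).
\end{remark}

The proof of the main theorem is complete. We turn to the existence of events of
each grade.

\begin{proof}[Proof of Theorem \ref{exist}]
(1) Choose a linear form $\lambda$ on $\fL$ which vanishes on $W(\alpha_{k-1})$
(read $\{0\}$ if $k=1$) but not on $W(\alpha_k)$. The set
$S_k=\exp_{x_0}\{|\lambda|>1\}$ is a countable union of compact sets. By
injectivity, $x^\ep(1)\in S_k$ if and only if $|\lambda(y^\ep_1)|>1$. Put
\[
f_t(h)=\sum_{\gamma(J)=0}\lambda(X^J)\,c^J(Y_t(h)).
\]
Since $\lambda(X^J)=0$ when $\gamma(J)>0$, formula \eqref{scaled} lets us apply
Theorem \ref{univ} to $\lambda(y^\ep_1)$. The lower and upper limits of
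$\ep^{2\alpha_k}\log\p(x^\ep(1)\in S_k)$ therefore lie between
\[
-\inf\big(\tfrac12\|h\|^2,\ |f_1(h)|>1\big)\qquad\mbox{and}\qquad
-\inf\big(\tfrac12\|h\|^2,\ |f_1(h)|\ge1\big).
\]
The second number is negative, because $f_1$ is continuous and $f_1(0)=0$. As
$s\mapsto f_1(sh)$ is a polynomial, the first is finite unless $f_1\equiv0$.

Suppose that $f_1\equiv0$. For a control $h$ on $[0,\tau]$, the control
$g_t=\tau^{(\alpha_k-1)/2}h_{\tau t}$ satisfies
$Y^J_1(g)=\tau^{\gamma(J)/2}Y^J_\tau(h)$. Hence $f_\tau(h)=f_1(g)=0$. Let $\fF$
be the free nilpotent Lie algebra of step $r$ on $e_0,\dots,e_m$, with brackets
$e^J$. It is graded by $\gamma$, so it carries a linear form $\mu$ with
$\mu(e^J)=\lambda(X^J)$ if $\gamma(J)=0$, and $\mu(e^J)=0$ otherwise. By the
choice of $\lambda$, $\mu\ne0$.

Take $v_1,\dots,v_q\in e_0+\Span\{e_1,\dots,e_m\}$ and $s_1,\dots,s_q>0$ with
sum $\tau$. Let $(t,h_t)$ move with velocity $v_i$ for a time $s_i$,
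successively. The deterministic form of \eqref{taylor} (Strichartz \cite{St}),
in the simply connected group of $\fF$, reads
\[
\log\big(e^{s_1v_1}\cdots e^{s_qv_q}\big)=\sum_Jc^J(Y_\tau(h))\,e^J .
\]
The value of $\mu$ on this element is $f_\tau(h)=0$. The left side is polynomial
in the $s_i$, so $\mu$ vanishes on it for all real $s_i$. These products then
fill the group, because the allowed vectors $v_i$ generate $\fF$. Thus $\mu=0$,
a contradiction.

(2) The point is that a path reveals $\ep$ through its quadratic variation. Let
$z(t)=\exp_{x_0}(tX_0)$. Since $x$ is not deterministic, some $X_i$ with $i\ge1$
is not identically zero along $z$. The flow of $X_0$ pulls $X_i(z(t))$ back to
$(e^{t\,\mathrm{ad}X_0}X_i)(x_0)$, a polynomial in $t$. So $X_i(z(t))=0$ for
only finitely many $t$.

Embed $M$ in a Euclidean space. For $\phi\in E$, let $[\phi]$ be the upper limit
of the sums of its squared increments along the dyadic partitions, and let
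$\Gamma(\phi)=\sum_{i\ge1}\int_0^1|X_i(\phi_t)|^2dt$. Almost surely
$[x^\ep]=\ep^2\Gamma(x^\ep)$. On $\{\Gamma(x^\ep)=0\}$, the martingale part and
the It\^o correction in \eqref{sde} vanish up to time $\ep^2$. Then $x=z$ on
$[0,\ep^2]$, which contradicts $\Gamma(x^\ep)=0$. So this event is null. Let
$\rho(\phi)=([\phi]/\Gamma(\phi))^{1/2}$ when this is a positive real number,
and $\rho(\phi)=1$ otherwise. Then $\rho$ is Borel and $\rho(x^\ep)=\ep$ almost
surely.

The law of $x^\ep$ has no atom. Indeed, conditioning on an atom would give a
deterministic continuous semimartingale, which has finite variation, whereas
$[x^\ep]>0$. Fix a Borel injection $\theta:E\to\R$, and let
$F(\ep,s)=\p(\theta(x^\ep)\le s)$. This function is jointly Borel and continuous
in $s$, so $F(\ep,\theta(x^\ep))$ is uniform on $[0,1]$. The Borel set
\[
A=\big\{\phi:\ F(\rho(\phi),\theta(\phi))\le\exp(-\rho(\phi)^{-2\alpha})\big\}
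\]
therefore satisfies $\p(x^\ep\in A)=\exp(-\ep^{-2\alpha})$ for every $\ep$.
\end{proof}

\section{Examples}\label{sec-example}

\subsection{Theorem \ref{main} for the Kolmogorov diffusion}\label{sec-kol}

In Example \ref{ex-kol} we have $X_1=\partial_1$, $X_0=x^1\partial_2$, $x_0=0$
and $[X_1,X_0]=\partial_2$. The grades are $1$ and $3$. Write the elements of
$\fI$ as $u=u^1\partial_1+u^2\partial_2$. Then
\[
\exp_0(u+sX_0)=\big(u^1,\ u^2+\tfrac12su^1\big).
\]
At grade $\alpha_2=3$, with $U_1=\R\partial_1$ and $U_2=\R\partial_2$,
\[
T^2_\eta u=(\eta^2u^1,u^2),\qquad
\Phi^2(c(Y_t(h)))=\Big(h_t,\ \int_0^th_sds-\tfrac12th_t\Big).
\]
For $A=\{\phi^2(1)>1\}$, case (a) gives
$B_\eta=\{u^2_1+\frac12\eta^2u^1_1>1\}$. Hence
$T^2_\eta B_\eta=\{u^2_1+\frac12u^1_1>1\}$ for all $\eta$: after dilation, the
drift term is of order one. The constraint on $h$ bears on
$\int_0^1h_sds=\int_0^1(1-s)\dot h_sds$. By Cauchy--Schwarz, both bounds of
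Theorem \ref{main} equal
\[
-\Big(2\int_0^1(1-s)^2ds\Big)^{-1}=-\frac32,
\]
which is the true limit.

With $B_0=\{u^2_1>1\}$ in place of $B_\eta$, the constraint bears on
$\int_0^1(\frac12-s)\dot h_sds$, and both bounds equal
\[
-\Big(2\int_0^1(\tfrac12-s)^2ds\Big)^{-1}=-6 .
\]
So the printed upper bound fails. (This second control problem appears in
\cite[Section 4.2]{BW}, where its value is given as $-3/2$.)

\subsection{Nilpotent groups}\label{sec-group}

Suppose that $X_0\notin\fI$. Let $M$ be the simply connected group of $\fL$,
with the $X_i$ left invariant and $x_0$ the identity, so that $\exp_{x_0}$ is a
bijection. Let $A=\{\phi:\phi(1)\notin\exp_{x_0}\fI\}$. Since
$y^\ep_1\in\ep^2X_0+\fI$, we have $\p(x^\ep\in A)=1$, while $B_0$ is empty. With
$B_0$ in place of $B_\eta$, the upper bound \eqref{main-up} would read
$0\le-\infty$ at every grade. For the complement of $A$, the lower bound
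\eqref{main-low} would read $-\infty\ge0$.

\subsection{A grade which the final point does not see}\label{sec-elliptic}

On $\R^2$, take $X_1=\partial_1$, $X_2=\partial_2$, $X_0=(x^1)^2\partial_2$ and
$x_0=0$. Up to sign, the only nonzero brackets are $[X_1,X_0]=2x^1\partial_2$
and $[X_1,[X_1,X_0]]=2X_2$. The grades are again $1$ and $3$. The point
$x^\ep(1)$ has the law of
$(\ep w^1_1,\ \ep w^2_1+\ep^4\int_0^1(w^1_t)^2dt)$. Given the bridge
$\beta_t=w^1_t-tw^1_1$, this vector has density
\[
\frac1{2\pi\ep^2}\exp\Big(-\frac1{2\ep^2}\Big[u^2
+\Big(v-\ep^2\int_0^1(tu+\ep\beta_t)^2dt\Big)^2\Big]\Big)
\]
at $(u,v)$. Integrating over $\{\|\beta\|_\infty\le1\}$, we see that on each
bounded set the density of $x^\ep(1)$ is at least $e^{-C/\ep^2}$ for $\ep\le1$.
So for a Borel set $S\subset\R^2$, the probability $\p(x^\ep(1)\in S)$ is $0$ if
$S$ is Lebesgue null, and at least $e^{-C_S/\ep^2}$ otherwise. No event
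depending only on the final point has grade $3$.

\end{document}
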